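# Sharp asymptotics and Eyring–Kramers laws for the discontinuous condensation transition in a zero-range process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grosskinsky and Schütz computed the exponential order of the partition function of a zero-range process with size-dependent rates, and predicted the lifetimes of its two phases. We determine the partition function up to a factor $1+o(1)$, under a sharp condition. We then prove exponential laws, with exact prefactors, for the lifetimes and for the nucleation, evaporation and relocation of the condensate. This proves the dynamical transition predicted by Chleboun and Grosskinsky. The results hold in the thermodynamic limit, in every dimension, and without reversibility.

## 1. Model and results

Let $\Lambda=(\mathbb Z/n\mathbb Z)^d$ and $L=n^d$. Let $p$ be a finitely supported probability on $\mathbb Z^d\setminus\{0\}$ whose support generates the group $\mathbb Z^d$. Let $X=X_N$ be the set of configurations of $N$ particles on $\Lambda$. A particle jumps from $x$ to $z$ at rate $g(\eta_x)p(z-x)$, where
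$$g(0)=0,\qquad g(k)=1\quad(1\le k\le R),\qquad g(k)=q\in(0,1)\quad(k>R).$$
This is the model of [GS], with the time unit chosen so that $c_0=1$ and $c_1=q$. Its generator is $\mathcal L$. Its stationary law is $\mu=w/Z$, where $w(\eta)=\prod_xq^{-(\eta_x-R)_+}$. Throughout,
$$L\to\infty,\qquad N/L\to\rho>0,\qquad R\to\infty,\qquad R/L\to a\ge0 .$$

Let $X^m$ be the set of configurations with exactly $m$ sites above $R$. Put
$$\rho_c=\frac q{1-q},\qquad \chi(s)=(1+s)\log(1+s)-s\log s,\qquad I(s)=s\log\tfrac1q-\log(1-q)-\chi(s).$$
Let $\rho_{\rm trans}\ge\rho_c$ solve $I(\rho_{\rm trans})=a\log\frac1q$, and let $\rho_{\rm dyn}=\rho_{\rm trans}+a$. Since $I(\rho_c)=0$ and $I'<\log\frac1q$, we have $\rho_{\rm dyn}>\rho_c+2a$ when $a>0$.

### Previous results

The main theorem of [GS] states that, if $R\gg\log L$,
$$\lim\frac1L\log Z=\begin{cases}\chi(\rho),&\rho\le\rho_{\rm trans},\\ (\rho-a)\log\frac1q-\log(1-q),&\rho>\rho_{\rm trans}.\end{cases}\tag{1}$$
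Concentration on $X^0\cup X^1$ is obtained there for $R\gg\sqrt{L\log L}$ and conjectured for $R\gg\log L$. The lifetimes of the phases are treated heuristically and by simulation.

Chleboun and Grosskinsky [CG] found the large deviations of the two largest occupation numbers. From these they predicted that the condensate moves by evaporating if $\rho<\rho_{\rm dyn}$, and by feeding a second condensate if $\rho>\rho_{\rm dyn}$. They state a complete rigorous description of this motion as an open problem. They remark that existing techniques apply to reversible dynamics and that the non-reversible case is harder. I know of no later solution.

For size-independent rates, condensate motion has been established on a fixed number of sites [BL, La, Se], and in the thermodynamic limit for reversible one-dimensional dynamics [AGL]. Those models have polynomial time scales and no metastable fluid. The papers [JG, BCGJ] treat the statics of other size-dependent weights and find a threshold analogous to the one in Theorem 1.

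### Statics

Let $\nu_\phi$ be the product measure with marginals $(1-\phi)\phi^k$. Let $S_k$ be the sum of $k$ coordinates under $\nu_q$. Put
$$Z_{\rm f}=\binom{N+L-1}{L-1},\qquad Z_{\rm c}=q^{R-N}(1-q)^{1-L}.$$

**Theorem 1.** Formula (1) holds whenever $R\to\infty$. Moreover:

(a) If $L^2q^R\to0$, then
$$Z\sim Z_{\rm f}+LZ_{\rm c}\,\mathbb P(S_{L-1}<N-R).$$
The two summands equal $w(X^0)$ and $w(X^1)$ up to $o(Z)$.

(b) If $a>0$ and $\rho>\rho_c+a$, then
$$\mu(X^1)/\mu(X^0)\sim(1-q)\sqrt{2\pi\rho(1+\rho)}\;L^{3/2}q^Re^{LI(N/L)}.$$

(c) If $L^2q^R\to\theta\in(0,\infty)$ and $\rho>\rho_c$, then the number of sites above $R$ converges in law. The limit gives $m\ge1$ a mass proportional to $[\theta(1-q)(\rho-\rho_c)]^{m-1}/(m!\,(m-1)!)$.

Part (a) proves the conjecture of [GS], and (c) shows that its hypothesis is sharp. By (b), if $R=aL+O(1)$, the phases have comparable weights exactly when
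$$N=\rho_{\rm trans}L-\frac{3\log L}{2I'(\rho_{\rm trans})}+O(1).$$
So Theorem 2 of [GS], which assigns the transition point to the condensed phase, needs a condition on the speed of convergence.

### Dynamics

For Theorems 2 and 3, assume $a>0$ and $\rho>\rho_c+a$. Put
$$u=\frac{\rho-a}{1+\rho-a}\in(q,1),\qquad \Phi=\binom{N-R+L-3}{L-2}.$$

The prefactors involve a process on $\mathbb Z^d$ with jump kernel $p$. Each nonempty site other than the origin emits particles at rate 1. The origin has a height $H_t\in\mathbb Z$, which increases by one at each arrival and decreases by one at each emission. It emits at rate 1 if $H_t\le0$ and at rate $q$ if $H_t\ge1$.

Under $\mathbf P^+$, $H_0=1$ and the other sites have law $\nu_u$. Under $\mathbf P^-$, $H_0=0$ and the other sites have law $\nu_u$, with one extra particle at an independent site of law $p$. Define
$$\kappa_{\rm f}=\mathbf P^-(H_t\le0\ \forall t),\qquad \kappa_{\rm c}=\mathbf P^+(H_t\ge1\ \forall t),$$
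$$\alpha^\pm=\mathbf P^\pm(H_t\ge1\text{ for all large }t),\qquad \kappa=\alpha^+-\alpha^-.$$
We prove that $\kappa_{\rm f},\kappa_{\rm c},\kappa$ are positive, even for recurrent $p$. I have no closed form for general $p$. If the $p$-walk on $\mathbb Z^d$ cannot return to its starting point, as for totally asymmetric dynamics, then
$$\kappa_{\rm f}=1-u,\qquad \kappa_{\rm c}=1-\frac qu,\qquad \kappa=\frac{(1-u)(u-q)}{u(1-q)}.\tag{2}$$

As in [GS], let $\tau_{\rm fl}$ be the exit time from $X^0$ and $\tau_{\rm cd}$ the hitting time of $X^0$.

**Theorem 2 (lifetimes).** Start from $\mu(\cdot\,|X^0)$ for $\tau_{\rm fl}$, and from $\mu(\cdot\,|X^1)$ for $\tau_{\rm cd}$. Then
$$\mathbb E\tau_{\rm fl}\sim\frac{Z_{\rm f}}{\kappa_{\rm f}L\Phi},\qquad \mathbb E\tau_{\rm cd}\sim\frac{Z_{\rm c}}{\kappa_{\rm c}\Phi}.$$
Each time, divided by its mean, converges in law to a standard exponential variable.

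If $N=\rho L+O(1)$ and $R=aL+O(1)$, Stirling's formula gives
$$\mathbb E\tau_{\rm fl}\asymp L^{-1}e^{L(\chi(\rho)-\chi(\rho-a))},\qquad \mathbb E\tau_{\rm cd}\asymp L^{1/2}e^{LI(\rho-a)}.$$
The exponents are those predicted in [GS]. The factor $L^{1/2}$ identifies a polynomial correction that their simulations detected but could not measure.

To describe complete transitions, use labels $i\in\{\emptyset\}\cup\Lambda$. Define the *cells* $\mathcal C_\emptyset=X^0$ and $\mathcal C_x=X^1\cap\{\eta_x>R\}$. Let $\operatorname{cap}(x,y)$ be the probability that the $p$-walk on $\Lambda$ started at $x$ hits $y$ before returning to $x$. For $x\neq y$ put
$$r(\emptyset,x)=\frac{\kappa\Phi}{Z_{\rm f}},\qquad r(x,\emptyset)=\frac{\kappa\Phi}{Z_{\rm c}},\qquad r(x,y)=\frac{(1-q)q^{R+1}\operatorname{cap}(x,y)}{(\rho-\rho_c-2a)L},$$
with $r(x,y)=0$ if $\rho\le\rho_c+2a$. Let $\lambda_i=\sum_{j\ne i}r(i,j)$.

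**Theorem 3 (metastable motion).** There are constants $c,K>0$ and *wells* $\mathcal W_i\subset\mathcal C_i$, with $\mu(\mathcal W_i|\mathcal C_i)\ge1-e^{-cL}$, such that the following hold.

(a) From every configuration, the process hits $\mathcal W=\bigcup_i\mathcal W_i$ by time $L^K$ with probability at least $1-e^{-L}$.

(b) Let $\tau_i$ be the hitting time of $\mathcal W\setminus\mathcal W_i$, and let $Y$ be the label of the well reached. For $t\ge0$, uniformly in $\eta\in\mathcal W_i$ and in sets $U$ of labels with $i\notin U$,
$$\lambda_i\mathbb E_\eta\tau_i\to1,\qquad \mathbb P_\eta(\lambda_i\tau_i>t,\ Y\in U)=e^{-t}\sum_{j\in U}\frac{r(i,j)}{\lambda_i}+o(1).$$

(c) Let $\eta\in\mathcal W_x$. If $\rho<\rho_{\rm dyn}$, then $\mathbb P_\eta(Y=\emptyset)\to1$. If $\rho>\rho_{\rm dyn}$, then uniformly in $y\ne x$,
$$\mathbb P_\eta(Y=y)\sim\frac{\operatorname{cap}(x,y)}{\sum_{z\ne x}\operatorname{cap}(x,z)}.$$

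By the strong Markov property, (b) applies to each successive transition. It includes the case $\rho=\rho_{\rm dyn}$.

For example, take symmetric nearest-neighbour jumps in $d=1$ and $\rho>\rho_{\rm dyn}$. Then $\operatorname{cap}(0,y)=L/(2y(L-y))$, and the mean relocation time is asymptotic to $(\rho-\rho_c-2a)L/((1-q)q^{R+1}\log L)$.

**Method.** The weight $w$ dominates the weights of $L+1$ queueing networks, which rules out traps (Section 3). A current estimate shows that recrossings of the level $R$ stop quickly (Section 4). This lets us analyse the two kinds of saddle (Sections 5 and 6). Section 7 follows the resolvent approach of [LMS]. The constant $\kappa$ is a transmission coefficient in the sense of reactive flux theory [Ch]. Capacities of the underlying walk also appear as jump rates in [BL, Se, AGL].

## 2. Proof of Theorem 1

If $S\subset\Lambda$ has $m\ge1$ sites and $\zeta$ is the restriction of $\eta$ to $\Lambda\setminus S$, then
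$$\prod_{x\in S}q^{R-\eta_x}=Z_{\rm c}\big((1-q)q^R\big)^{m-1}\nu_q(\zeta).\tag{3}$$
Counting the ways to distribute the excess particles on $S$ gives
$$w(X^m)=\binom LmZ_{\rm c}\big((1-q)q^R\big)^{m-1}\,\mathbb E\Big[\binom{N-mR-S_{L-m}-1}{m-1};\ S_{L-m}\le N-m(R+1),\ \max\zeta\le R\Big].\tag{4}$$
Write $Z_1=LZ_{\rm c}\mathbb P(S_{L-1}<N-R)$. Harris' inequality for decreasing events gives
$$(1-Lq^R)Z_1\le w(X^1)\le Z_1.$$
Since $(1-q)^{m-1}\mathbb P(S_{L-m}<N-R)\le\mathbb P(S_{L-1}<N-R)$, we also have
$$w(X^m)\le Z_1(LNq^R)^{m-1}/m!.\tag{5}$$
Finally, a union bound under the uniform measure gives
$$0\le1-w(X^0)/Z_{\rm f}\le L\big(N/(N+L-1)\big)^{R+1}.$$

Suppose $L^2q^R\to0$. The last bound tends to zero if $a>0$. It also does if $\rho\le\rho_c$, since it is then eventually at most $Lq^{R/2}$. In the remaining case, $a=0$ and $\rho>\rho_c$, the ratio $Z_{\rm f}/Z_1$ is exponentially small. This proves (a).

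Part (b) follows from $Z_{\rm c}/Z_{\rm f}=(1-q)q^R/\mathbb P(S_L=N)$ and Stirling's formula. In (c), the expectation in (4) is asymptotic to $((\rho-\rho_c)L)^{m-1}/(m-1)!$, and (5) gives dominated convergence.

For $a>0$, (1) follows from (a). For $a=0$, use
$$\max\{Z_{\rm f},\ Z_{\rm c}\mathbb P(S_{L-1}\le N)\}\le Z\le\phi^{-N}\Big(\sum_kq^{-(k-R)_+}\phi^k\Big)^L,\qquad 0<\phi<q.$$
The lower bound holds because $w\ge\max\{1,q^{R-\eta_0}\}$. The sum tends to $1/(1-\phi)$. Letting $\phi\uparrow\min\{q,\rho/(1+\rho)\}$ gives (1). ∎

## 3. Networks and wells

From now on $a>0$, $\rho>\rho_c+a$, and $L$ is large. A quantity is *negligible*, written $O(L^{-\infty})$, if it is $O(L^{-k})$ for every $k$. We use the scales
$$\ell=\lceil\sqrt L\rceil,\qquad t_1=\lceil\log^4L\rceil,\qquad T=L^K,$$
where $K$ is fixed in Lemma 5. Two elementary facts apply to all the finite-volume dynamics below.

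**(F1)** The total jump rate is at most $L$. Hence, starting from an invariant measure $\omega$, the mean number of jumps into a state $\eta$ by time $T$ is at most $LT\omega(\eta)$. In particular $\mathbb P_\omega(\text{visit }E\text{ by time }T)\le(1+LT)\omega(E)$.

**(F2)** Each occupation number jumps at rate at most 2. Hence, outside an event of negligible probability, none makes $\ell$ jumps in any subinterval of $[0,T]$ of length $2t_1$. This is uniform in the initial state.

In *network* $\emptyset$, every nonempty site emits at rate 1. *Network* $x$ is the same, except that site $x$ emits at rate $q$ when nonempty. Their invariant weights on $X$ are $w_\emptyset=1$ and $w_x=q^{R-\eta_x}$. Let $\mu_i$ be the normalisation of $w_i$. Then
$$w_i\le w\ \text{ on }X,\qquad w_i=w\ \text{ on }\mathcal C_i,$$
and our process agrees with network $i$ until it leaves $\mathcal C_i$. The adjoint of each dynamics is obtained by replacing $p$ with $p^*(z)=p(-z)$.

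Direct counting and (3) give, for $y\neq0$,
$$\begin{gathered}w_\emptyset(\eta_0=R)\asymp w_\emptyset(\eta_0>R)\asymp w_0(\eta_0=R+1)\asymp w_0(\eta_0\le R)\asymp\Phi,\\ w_0(\eta_y=R)\asymp w_0(\eta_y\ge R)\asymp q^RZ_{\rm c}.\end{gathered}\tag{6}$$
For $w_0(\eta_0\le R)$, use that $w_0(\eta_0=k-1)/w_0(\eta_0=k)\le q/u+o(1)<1$ when $1\le k\le R+1$.

For $\omega=w$ or $w_i$ and $\xi\in X_{N-1}$, the stationary flow from $\xi+\delta_x$ to $\xi+\delta_z$ is $\omega(\xi)p(z-x)$. Here $\omega(\xi)$ is given by the same formula as on $X$. So the Dirichlet form is
$$\mathcal E_\omega(F)=\tfrac12\sum_{\xi,x,z}\omega(\xi)p(z-x)\big(F(\xi+\delta_z)-F(\xi+\delta_x)\big)^2.$$
In particular $\mathcal E_{w_i}\le\mathcal E_w$. Cauchy–Schwarz along a path in $\Lambda$ gives, for any sites $x,z$,
$$\sum_\xi\omega(\xi)\big(F(\xi+\delta_z)-F(\xi+\delta_x)\big)^2\le CL\,\mathcal E_\omega(F).\tag{7}$$

**Lemma 4.** There are constants $C,K'$ such that, for every $F$,
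$$w_i(X)\operatorname{Var}_{\mu_i}F\le CL^5\mathcal E_{w_i}(F),\tag{8}$$
$$w(F^2)\le L^{K'}\Big(\mathcal E_w(F)+\sum_iw_i(F^2)\Big).\tag{9}$$

*Proof.* Let $(\gamma_m)$ be a unimodal probability on a subinterval of $\{0,\dots,N\}$. For $k<m\le l$ we have $\gamma_k\gamma_l\le\gamma_m(\gamma_k+\gamma_l)$. Cauchy–Schwarz therefore gives
$$\operatorname{Var}_\gamma\psi=\sum_{k<l}\gamma_k\gamma_l(\psi_l-\psi_k)^2\le N(N+1)\sum_m\gamma_m(\psi_m-\psi_{m-1})^2.$$

Order the sites, with the slow site first if there is one. Decompose $\operatorname{Var}_{\mu_i}F$ by revealing the occupation numbers in this order. Given the earlier ones, $\eta_j$ has a log-concave law. Given also $\eta_j$, the configuration on the later sites is uniform.

To couple the conditional laws for $\eta_j=m$ and $\eta_j=m-1$, move a particle from $j$ to a later site $z$, chosen with probability proportional to $\eta_z+1$. This Pólya urn step preserves uniformity. The last display and Jensen's inequality now give
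$$\operatorname{Var}_{\mu_i}F\le N(N+1)\sum_{j<z}\mu_i\Big(1_{\eta_j>0}\big(F(\eta-\delta_j+\delta_z)-F(\eta)\big)^2\Big).$$
Since $w_i(\xi+\delta_j)\le w_i(\xi)/q$, (7) yields (8).

For (9), take $\eta\in X^m$ with $m\ge2$, and choose $x$ with $\eta_x>R$. Move the particles in excess of $R$ from the other sites to $x$, one at a time. This path has at most $N$ steps, has constant weight $w(\eta)$, and ends in $\mathcal C_x$. It changes only $m\le N/R=O(1)$ sites, so each configuration lies on polynomially many such paths. Each step has the form $\xi+\delta_y\to\xi+\delta_x$ with $w(\xi)=qw(\eta)$. Apply Cauchy–Schwarz along the paths, and then (7). ∎

Let $\mathcal C_i^\circ=\{\eta\in\mathcal C_i:|\eta_z-R|>2\ell\text{ for all }z\}$. Define the wells by
$$\mathcal W_i=\big\{\eta\in\mathcal C_i^\circ:\ \mathbb P_\eta(\text{leave }\mathcal C_i\text{ by time }T)\le e^{-\sqrt L}\big\}.$$
Let $\tau_{\mathcal W}$ be the hitting time of their union.

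**Lemma 5.** If $K$ is large enough, then:

(a) $\mu_i(\mathcal W_i)\ge1-e^{-cL}$.

(b) Started in $\mathcal W_i$, the law of the process at time $T$ is at negligible total variation distance from $\mu_i$.

(c) $\mathbb P_\eta(\tau_{\mathcal W}>T)\le e^{-L}$ for every $\eta\in X$.

*Proof.* Under $\mu_x$, the sites other than $x$ have law $\nu_q$ conditioned on their sum being at most $N$. Under $\mu_\emptyset$, the configuration is uniform. Since $a>0$ and $\rho-\rho_c>a$, we get $\mu_i(\mathcal C_i^\circ)\ge1-e^{-cL}$. Then (F1) and Markov's inequality give (a), for any fixed $K$.

By (8), network $i$ contracts mean-zero functions in $L^2(\mu_i)$ at rate at least $cL^{-5}$. This does not need reversibility. Since $\min\mu_i\ge e^{-CL}$, (b) follows for $K\ge7$.

For any set $A$ with $\mu_i(A)\ge\frac12$,
$$\mu_i(F^2)\le C\operatorname{Var}_{\mu_i}F+C\mu_i(F^21_A).\tag{10}$$
If $F$ vanishes on $\mathcal W$, then (8)–(10) give $w(F^2)\le L^{K'+7}\mathcal E_w(F)$. So the semigroup killed on $\mathcal W$ contracts $L^2(\mu)$ at rate at least $L^{-K'-7}$, and
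$$\mathbb P_\eta(\tau_{\mathcal W}>T)\le\mu(\eta)^{-1/2}\exp(-TL^{-K'-7}).$$
Since $\min\mu\ge e^{-CL}$, it suffices to take $K=K'+9$. ∎

This proves Theorem 3(a) and the bound on $\mu(\mathcal W_i|\mathcal C_i)$. It also shows that $w(\mathcal W_\emptyset)$ and $w(\mathcal W_x)$ equal $Z_{\rm f}$ and $Z_{\rm c}$, up to negligible relative errors.

*Remark.* Lemma 4 needs only $a>0$. If $\rho<\rho_c+a$, Cramér's theorem gives $\mu_x(\eta_x\le R)\to1$, and $w_x\le w_\emptyset$ on this event. Applying (8)–(10) to $F-\mu_\emptyset(F)$ then gives a polynomial Poincaré inequality for $\mu$, and hence polynomial mixing. So the assumption $\rho>\rho_c+a$ covers the whole region of exponentially slow mixing, except possibly its boundary.

From now on, $k_j(\eta)$ denotes the probability that the first well visited from $\eta$ is $\mathcal W_j$.

## 4. Escape from the threshold

An *open network* has a reservoir at a site $o$, and possibly a second one at $o'$. Reservoirs absorb all arriving particles. The reservoir $o$ emits at rate $v$, and $o'$ emits at rate $\phi$. The remaining sites form a set $V$ and emit at rate 1 when nonempty. Write $\zeta_t$ for the configuration on $V$. If $v=\phi$, then $\nu_\phi$ is stationary, and the time reversal is the same network with kernel $p^*$ [Ke].

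We construct the dynamics from independent Poisson clocks on ordered pairs of sites. In an open network every ring acts monotonically on $\zeta$. Let $J_t$ be the number of emissions from $o$ minus the number of absorptions at $o$ up to time $t$, multiplied by $\operatorname{sgn}(v-\phi)$.

**Lemma 6.** Fix $\epsilon_0>0$. Let $\phi\in[\epsilon_0,1-\epsilon_0]$, $v\in(0,1]$ and $|v-\phi|\ge\epsilon_0$. Start from $\nu_\phi$. Uniformly in these parameters, in $o,o'$ and in $1\le t\le t_1$,
$$\mathbb P(J_t\le c\sqrt t)\le Ce^{-c\sqrt t}.$$
The same bound holds for $J_{2t}$ if the kernel is changed from $p$ to $p^*$ at time $t$.

*Proof.* Consider the rate-one $p$-walk, with generator $\Delta$ and hitting times $\tau_o,\tau_{o'}$. Set $\tau_{o'}=\infty$ if there is no second reservoir. Start the walk at $o+z$ with $z\sim p$. Let $\Theta=\tau_o$ if $\tau_o<\tau_{o'}$, and $\Theta=\infty$ otherwise. Put
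$$h(x)=\mathbb E_x[e^{-\tau_o/t};\tau_o<\tau_{o'}],\qquad G=-t\Delta h(o)=t\,\mathbb E[1-e^{-\Theta/t}].$$
Then
$$c\sqrt t\le G\le\mathbb E[\Theta\wedge t].$$
The upper bound is immediate. For the lower bound, project the walk on a coordinate in which it moves. A nontrivial walk on $\mathbb Z$ with bounded steps avoids returning up to time $t$ with probability at least $c/\sqrt t$. This is [Sp, §32] in the centred case, and follows from transience otherwise. Wrapping around the torus by time $t_1$ has negligible probability.

We have $\Delta h=h/t$ on $V$, $\Delta h(o')\ge0$ and $\sum_x\Delta h(x)=0$. Therefore
$$\sum_Vh^2\le\sum_Vh\le G,\qquad \sum_{x,z}p(z-x)(h(z)-h(x))^2=-2\sum_x h\Delta h\le2G/t.\tag{11}$$

Let $J^{\rm eq}$ be the net emission from $o$ in the stationary network with $v=\phi$. At a jump $x\to z$, the quantity $\sum_Vh\zeta-J^{\rm eq}$ changes by $h(z)-h(x)$. Hence
$$J_t^{\rm eq}=\sum_Vh\,(\zeta_t-\zeta_0)-\frac1t\int_0^t\sum_{x\in V}h(x)\big(1_{\zeta_s(x)>0}-\phi\big)ds-\mathcal M_t.$$
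Here $\mathcal M$ is a martingale with jumps of size at most 1, and $\langle\mathcal M\rangle_t\le2G$ by (11).

Centre the sums at times $0$ and $t$. For small $|\theta|$, each of the four resulting terms has moment generating function at most $e^{C\theta^2G}$. This follows from (11) and the product form of $\nu_\phi$, using Jensen's inequality for the integral and the exponential martingale for $\mathcal M$. Thus, for every $\epsilon>0$,
$$\mathbb P(|J^{\rm eq}_t|>\epsilon G)\le8e^{-c_\epsilon G}.\tag{12}$$

Now couple the networks with rates $v$ and $\phi$ using second-class particles (the basic coupling, see [An]). These are emitted from $o$ at rate $|v-\phi|$ and are served only at sites with no first-class particle. Give each one an independent rate-one $p$-walk, which runs only while that particle is being served.

The number of second-class particles that have not returned to $o$ is $J_t-\operatorname{sgn}(v-\phi)J_t^{\rm eq}$. A particle emitted at time $s$ whose walk has $\Theta>t-s$ is among them. So this number dominates a Poisson variable of mean $|v-\phi|\,\mathbb E[\Theta\wedge t]\ge\epsilon_0G$. Together with (12), this proves the first claim.

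By path reversal, $\Theta$ has the same law for $p$ and $p^*$. For the second claim, apply (12) to each half of $[0,2t]$, and count only the second-class particles emitted in the second half. ∎

A union bound over integer times, with a Poisson bound on the increments between them, gives
$$\mathbb P\big(J_t<0\text{ for some }t\in[t_0,t_1]\big)\le\varepsilon(t_0).\tag{13}$$
Here and below, $\varepsilon(t_0)$ denotes a quantity independent of $L$ that tends to zero as $t_0\to\infty$.

The next lemma extends this control from time $t_1$ to time $T$.

**Lemma 7.** Let $(i,A)$ be one of
$$(\emptyset,\{\eta_0=R\}),\qquad(0,\{\eta_0=R+1\}),\qquad(0,\{\eta_y=R\})\ \text{ with }y\ne0.$$
Suppose $w_i(E)\le CL^3w_i(A)$. Then network $i$, started from $\mu_i(\cdot\,|A)$, visits $E$ during $[t_1,T]$ with negligible probability.

*Proof.* Let $P_t$ be the semigroup of the network. Start from $\mu_i(\cdot\,|A)$, run with $p$ for time $t_1$, and then with $p^*$ for time $t_1$. The probability of ending in $A$ is
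$$\delta=\|P_{t_1}^*1_A\|^2_{L^2(\mu_i)}/\mu_i(A).$$
We claim that $\delta$ is negligible. By (F2), a site with order $L$ particles acts as a reservoir during this time, up to negligible probability.

In the first two cases take $o=0$, with $v=1$ and $v=q$ respectively. Choose $\phi=u_L\to u$ so that the mean total mass on $V$ under $\nu_\phi$ is $N-\eta_0$. By the local limit theorem, the initial law on $V$ is $\nu_\phi$ conditioned on an event of probability at least $c/\sqrt L$.

In the third case take $o=y$, $o'=0$, $v=1$ and $\phi=q$. Up to exponentially small errors, the initial law on $V$ is $\nu_q$ and $\eta_0\ge cL$.

In all three cases, ending in $A$ means $J_{2t_1}=0$. Lemma 6 gives $\delta\le C\sqrt Le^{-c\sqrt{t_1}}+O(L^{-\infty})$, which is negligible.

Let $\psi(\eta)$ be the probability that the network visits $E$ by time $T$. By Cauchy–Schwarz and (F1), the probability in the lemma is at most
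$$\frac{\langle P_{t_1}^*1_A,\psi\rangle_{\mu_i}}{\mu_i(A)}\le\Big(\delta\,(1+LT)\frac{\mu_i(E)}{\mu_i(A)}\Big)^{1/2}.\qquad∎$$

## 5. The saddle between fluid and condensate

Let $\xi$ be uniform on $\{\xi\in X_{N-1}:\xi_0=R\}$, a set with $\Phi$ elements. Let $\beta^+$ be the law of $\xi+\delta_0$. Let $\beta^-$ be the law of $\xi+\delta_z$, where $z\sim p$ is independent of $\xi$. Then
$$\beta^+=\mu_0(\cdot\,|\eta_0=R+1),\qquad \beta^-\le C\mu_\emptyset(\cdot\,|\eta_0=R).$$

**Proposition 8.** The constants $\kappa_{\rm f},\kappa_{\rm c},\kappa$ are positive, and
$$\beta^\pm(k_0)\to\alpha^\pm,\qquad\beta^\pm(k_\emptyset)\to1-\alpha^\pm,$$
$$\mathbb P_{\beta^-}(\tau_{\mathcal W}<\tau_{\rm fl})\to\kappa_{\rm f},\qquad \mathbb P_{\beta^+}(\tau_{\mathcal W}<\tau_{\rm cd})\to\kappa_{\rm c}.$$

*Proof.* Consider the auxiliary chain in which site $0$ emits at rate $g(\eta_0)$ and all other nonempty sites emit at rate 1. Its invariant weight is $q^{-(\eta_0-R)_+}$. It agrees with our process until a site other than $0$ exceeds $R$.

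A *crossing* is a jump of $\eta_0$ between $R$ and $R+1$. An *excursion* runs from time $0$, or from a crossing, to the next crossing. The stationary flows of upward and downward crossings, as measures on their endpoints, are $\Phi\beta^+$ and $\Phi\beta^-$. By the ergodic theorem, $\frac12(\beta^++\beta^-)$ is invariant for the chain observed just after crossings. Crossings alternate in direction. So, starting from $\beta^\pm$, the excursions begin alternately with laws $\beta^\pm$ and $\beta^\mp$.

*Step 1: one excursion.* Let $D$ be the first crossing time, and put $e(\eta)=\mathbb P_\eta(D>t_1)$. We claim that, under either $\beta^\pm$:

1. With probability tending to one, $D\notin(t_1,T]$ and no site other than $0$ exceeds $R$ up to time $D\wedge T$.
2. $\mathbb P(t_0<D\le t_1)\le\varepsilon(t_0)+o(1)$.
3. $\beta^\pm\big(e<\tfrac13\exp(-t_0)\big)\le\varepsilon(t_0)+o(1)$.

Under $\beta^-$, the chain follows network $\emptyset$ until $D$. Apply Lemma 7 with $E=X\setminus\mathcal C_\emptyset$, which (6) allows. Before time $t_1$, use (F2) and the fact that the other sites start below $R/2$ with high probability. This gives claim 1 for $\beta^-$.

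Under $\beta^+$, the chain follows network $0$ until $D$. Apply Lemma 7 with $E=\{\eta_0\le R\}$. The other sites are dominated by the open network with $v=u_L>q$ and the same initial state. That initial law is at most $C\sqrt L\,\nu_{u_L}$, and $\nu_{u_L}$ is stationary. By (F1), one of these sites exceeds $R$ by time $T$ with probability at most $CL^{3/2}(1+LT)u_L^R\to0$. This gives claim 1 for $\beta^+$.

For claims 2 and 3, replace site $0$ by a reservoir up to time $t_1$, as in Lemma 7. Then $D$ is the first time that $J<0$. Let $B$ be the event that $J\ge0$ on $[t_0,t_1]$.

Influence travels only along time-ordered chains of clock rings. The mean number of such chains of length $k$ that end at $0$ by time $t_1$ is at most $t_1^k/k!$. So, up to probability $o(1)$, the event $B$ depends on the initial state only within distance $t_1^2$ of the origin. On this ball, the local limit theorem shows that $\beta^\pm$ has bounded density with respect to $\nu_{u_L}$. Hence (13) gives
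$$\mathbb P_{\beta^\pm}(B)\ge1-\varepsilon(t_0)-o(1),$$
which proves claim 2.

Now delete some clock rings during $[0,t_0]$: those pointing into $0$ in the case of $\beta^-$, and the emissions from $0$ in the case of $\beta^+$. With a single reservoir, $J_t$ is the signed change of the total mass on $V$. By monotonicity, the deletion can only increase $J$, at all times. It also makes $J\ge0$ on $[0,t_0]$. Deleting these rings is the same as conditioning on their absence, which has probability at least $\exp(-t_0)$. Therefore
$$e(\eta)\ge\exp(-t_0)\,\mathbb P_\eta(B)-o(1),$$
and Markov's inequality gives claim 3.

*Step 2: the last crossing.* Let $\mathcal N$ be the index of the first excursion longer than $t_1$, and put $\delta=\frac13\exp(-t_0)$. Claim 3 gives
$$\mathbb P(\mathcal N=k)\ge\delta\big(\mathbb P(\mathcal N\ge k)-\varepsilon(t_0)-o(1)\big).$$
Summing over $k\le m$, we get
$$\mathbb P(\mathcal N\ge m)\le\varepsilon(t_0)+\frac1{\delta m}+o(1).$$
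So $\mathcal N$ is tight. Apply claims 1 and 2 to each of the first $m$ excursions. It follows that the last crossing time in $[0,T]$ is tight. It also follows that, with probability tending to one, no other site exceeds $R$ during $[0,T]$. On that event the auxiliary chain is our process.

*Step 3: the limits.* The law of $\xi$ away from the origin converges locally to $\nu_u$. By the bound on chains of rings, $\eta_0-R$ converges in total variation, on bounded time intervals, to $H$ under $\mathbf P^\pm$. By Step 2, $H$ has finitely many crossings almost surely.

By (F2) and Lemma 5(c), $t_1<\tau_{\mathcal W}\le T$ with probability tending to one. So, up to an arbitrarily small error, the first well is $\mathcal W_0$ or $\mathcal W_\emptyset$ according to whether $\eta_0>R$ at a large fixed time. This proves the stated limits. It also gives $\beta^-(e)\to\kappa_{\rm f}$ and $\beta^+(e)\to\kappa_{\rm c}$, and claim 3 shows that both are positive.

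*Step 4: positivity of $\kappa$.* Let $\beta'$ be the law of the state at time $D$ under $\beta^-$, restricted to $\{D\le t_1\}$. Then $\beta'\le\beta^+$, and the positive measure $\gamma=\beta^+-\beta'$ has mass $\beta^-(e)\to\kappa_{\rm f}$.

By claim 1 and the strong Markov property, $\beta^-(k_0)=\beta'(k_0)+o(1)$. Since $\gamma\le\beta^+$, claim 1 also gives $\gamma(k_0)\ge\gamma(e)-o(1)$. By claim 3,
$$\kappa=\lim\gamma(k_0)\ge\delta\big(\kappa_{\rm f}-\varepsilon(t_0)\big),$$
which is positive for large $t_0$. ∎

*Proof of (2).* If the walk cannot return, the arrivals at the origin are unaffected by its emissions and by the extra particle under $\mathbf P^-$. So we may compute their law with the origin emitting at rate $u$. Time reversal shows that they form a Poisson process of rate $u$ (Burke's argument, see [Ke]).

Thus $H$ is a birth–death chain, and $\kappa_{\rm f}=1-u$, $\kappa_{\rm c}=1-q/u$. Moreover $\alpha^-=u\alpha^+$ and $\alpha^+=1-q/u+(q/u)\alpha^-$. Solving gives $\kappa$. ∎

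## 6. The saddle between two condensates

In this section we assume
$$\Phi\le L^3q^RZ_{\rm c}.\tag{14}$$
Since $\Phi/Z_{\rm c}=e^{-LI(\rho-a)+o(L)}$, this forces $\rho\ge\rho_{\rm dyn}$. So $b:=N-\rho_cL-2R\sim(\rho-\rho_c-2a)L$ is of order $L$. All estimates below are uniform in $y\ne0$.

Let $h_y(z)$ be the probability that the $p$-walk from $z$ hits $y$ before $0$. Put
$$M_y=\eta_y-R+\sum_{z\ne0,y}h_y(z)(\eta_z-\rho_c).$$
Define $h_y^*$ and $M_y^*$ in the same way from $p^*$. The function $h_y$ is harmonic off $\{0,y\}$, and $\Delta h_y(0)=-\Delta h_y(y)=\operatorname{cap}(0,y)$. Hence
$$\mathcal LM_y=\operatorname{cap}(0,y)\big(g(\eta_0)-g(\eta_y)\big),\qquad \sum_{x,z}p(z-x)(h_y(z)-h_y(x))^2=2\operatorname{cap}(0,y).\tag{15}$$
Since $-\Delta h_y(y)=\operatorname{cap}(y,0)$, the capacity is symmetric. By path reversal it is the same for $p^*$, so (15) also holds for the starred objects. Cauchy–Schwarz along a path gives $c/L\le\operatorname{cap}(0,y)\le1$.

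Call a site *large* if it has at least $R-\ell$ particles. Let $\mathcal K_y$ be the set of configurations whose large sites are exactly $0$ and $y$, and which satisfy
$$\Big|\sum_{z\ne0,y}\psi(z)(\eta_z-\rho_c)\Big|\le L^{0.9}\qquad\text{for }\psi=1,\ h_y,\ h_y^*.$$
On $\mathcal K_y$,
$$M_y,\quad M_y^*\quad\text{and}\quad b-(\eta_0-R)\quad\text{all equal}\quad\eta_y-R+O(L^{0.9}).\tag{16}$$

Let $\mathcal P_y=\mathcal K_y\cap\{\eta_0>R,\ \eta_y>R\}$. Let $\mathcal U$ be the set of configurations that lie in no $\mathcal K_y$ but in which $0$ and some other site are large.

If $S$ is the set of large sites, then $|S|=O(1)$ and $w(\eta)\le q^{-|S|\ell}\prod_{x\in S}q^{R-\eta_x}$. So (3) and Bernstein's inequality give
$$w(\mathcal P_y)\asymp Lq^RZ_{\rm c},\qquad \frac{w(\mathcal U)}{q^RZ_{\rm c}}\le L^Ce^{C\ell}\big(e^{-cL^{0.8}}+q^R\big)=O(L^{-\infty}).\tag{17}$$

**Lemma 9.** There is a function $\epsilon_y\ge0$ on $\mathcal P_y$, with negligible mean under $\mu(\cdot\,|\mathcal P_y)$, such that
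$$1-k_0-k_y\le\epsilon_y,\qquad |k_y-M_y^*/b|\le CL^{-0.1}+2\epsilon_y.$$

*Proof.* Let $\mathcal G$ be the event that all of the following hold.

- We have $\tau_{\mathcal W}\le T$, and the conclusion of (F2) holds.
- The set $\mathcal U$ is not visited by time $T$.
- After each jump into $\mathcal C_0\cap\{\eta_y=R\}$ before time $T$, the time taken to leave $\mathcal C_0$ is not in $[t_1,T]$. The same holds with $0$ and $y$ exchanged.

Put $\epsilon_y(\eta)=1-\mathbb P_\eta(\mathcal G)$, and start from $\mu(\cdot\,|\mathcal P_y)\le w/w(\mathcal P_y)$. The first two conditions fail with negligible probability, by Lemma 5, (F1), (F2) and (17).

For the third, (6) and (14) give $w_0(X\setminus\mathcal C_0)\le CL^3w_0(\eta_y=R)$, so Lemma 7 applies. By (F1) and the strong Markov property, the failure probability is at most
$$2LT\,\frac{w_0(\eta_y=R)}{w(\mathcal P_y)}\,O(L^{-\infty}).$$
So $\epsilon_y$ has negligible mean.

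On $\mathcal G$, let $\vartheta$ be the first time that $\min(\eta_0,\eta_y)=R-\ell$. It comes before $\tau_{\mathcal W}$, and the process lies in $\mathcal K_y$ on $[0,\vartheta]$.

Suppose that $\eta_y=R-\ell$ at time $\vartheta$. By (16), the process is then in $\mathcal C_0$, and it last entered $\mathcal C_0$ with $\eta_y=R$. By (F2), that entrance was more than $t_1$ earlier. So the process stays in $\mathcal C_0$ until time $T$, and the first well is $\mathcal W_0$. Likewise, if $\eta_0=R-\ell$ at time $\vartheta$, the first well is $\mathcal W_y$. This proves the first inequality.

Stop the process at time $T$ or on leaving $\mathcal K_y\cap\{\eta_0>R\}$, whichever is first. Until then $g(\eta_0)=q\le g(\eta_y)$. By (15) and (16), the stopped $M_y$ is a supermartingale bounded below by $-CL^{0.9}$. If $\mathcal G$ holds and the first well is $\mathcal W_y$, its final value is at least $b-CL^{0.9}$. Optional stopping gives
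$$k_y\le M_y/b+CL^{-0.1}+\epsilon_y.$$
The same argument for $b-M_y$ on $\mathcal K_y\cap\{\eta_y>R\}$ gives $k_0\le1-M_y/b+CL^{-0.1}+\epsilon_y$. Combine these bounds with the first inequality and (16). ∎

## 7. Proof of Theorems 2 and 3

For a function $f$, define the signed measure
$$\sigma_f(\eta)=w(\eta)\mathcal L^*f(\eta)=\sum_{\eta'\neq\eta}w(\eta')\mathcal L(\eta',\eta)\big(f(\eta')-f(\eta)\big).$$
It has total mass zero and satisfies $w(f\mathcal LF)=\sigma_f(F)$. Write $\|\sigma_f\|$ for its total variation norm.

Let $\beta_x^\pm$ be the translates of $\beta^\pm$ to $x$. Every jump into or out of $X^0$ is a crossing at some site $x$. Conversely, all but an exponentially small fraction of the $\xi$ defining $\beta^\pm_x$ have $\xi_z<R$ for every $z\neq x$. Hence
$$\Big\|\sigma_{1_{X^0}}-\Phi\sum_x(\beta_x^+-\beta_x^-)\Big\|=o(\Phi).\tag{18}$$

**Proposition 10.** For each $i$ there is a function $f:X\to[0,1]$, equal to 1 on $\mathcal C_i$ and to 0 on the other cells, such that
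$$w(f)=w(\mathcal W_i)\big(1+O(L^{-\infty})\big),\qquad\|\sigma_f\|\le C\lambda_iw(f).$$
The numbers $c_j=\sigma_f(k_j)/(\lambda_iw(f))$ satisfy
$$\sum_{j\ne i}\big|c_j-r(i,j)/\lambda_i\big|\to0.$$
If $i=0$ and $\rho>\rho_{\rm dyn}$, then $c_y\sim r(0,y)/\lambda_0$ uniformly in $y\ne0$.

*Proof.* For $i=\emptyset$, take $f=1_{X^0}$. By (18) and Proposition 8,
$$\sum_x\sigma_f(k_x)=-\sigma_f(k_\emptyset)\sim\kappa L\Phi.$$
The terms on the left are equal by translation invariance. This proves the claims for $i=\emptyset$.

It remains to treat $i=0$. Passing to subsequences, we may assume that (14) always fails or always holds.

*Suppose (14) fails.* Take $f=1_{\mathcal C_0}$, and consider the jumps into or out of $\mathcal C_0$. Those whose endpoint in $\mathcal C_0$ has $\eta_y=R$ for some $y\ne0$ carry total flow at most $CL^2q^RZ_{\rm c}=o(\Phi)$. All the others are crossings at $0$. So
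$$\|\sigma_f-\Phi(\beta^--\beta^+)\|=o(\Phi).$$
Also $\sum_yr(0,y)=O(q^R)=o(r(0,\emptyset))$. Proposition 8 now gives the claims.

*Suppose (14) holds.* Fix a smooth $\varphi:\mathbb R\to[0,1]$ that equals 1 on $(-\infty,\frac13]$ and 0 on $[\frac23,\infty)$. Take
$$f=1_{\{\eta_0>R\}}\prod_{y\ne0:\ \eta_y>R}\varphi(M_y^*/b).$$
The estimate for $w(f)$ follows from (5). We compute $\sigma_f$ on four regions.

- Where $0$ is not large, $\sigma_f=0$.
- Where $0$ is the only large site, $\sigma_f=\Phi(\beta^--\beta^+)$. This region carries all but a negligible part of $\beta^\pm$.
- On $\mathcal U$, the total variation is at most $Lw(\mathcal U)=O(L^{-\infty})q^RZ_{\rm c}$.
- On $\mathcal K_y$, and one jump away from it, (16) gives $f=\varphi(M_y^*/b)$. In particular $\sigma_f=0$ on $\mathcal K_y\setminus\mathcal P_y$.

On $\mathcal P_y$ we have $\mathcal L^*M_y^*=0$ by (15). Let $\zeta$ be the configuration off $\{0,y\}$. Taylor's formula and (3) give
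$$\sigma_f(\eta)=Z_{\rm c}(1-q)q^R\nu_q(\zeta)\,\frac{\Gamma(\zeta)}{2b^2}\Big(\varphi''(M_y^*/b)+O(1/b)\Big),$$
where
$$\Gamma(\zeta)=\sum_{x,z}g(\eta_x)p^*(z-x)\big(h_y^*(z)-h_y^*(x)\big)^2.$$
This depends only on $\zeta$, because $g(\eta_0)=g(\eta_y)=q$. By (15),
$$0\le\Gamma\le2\operatorname{cap}(0,y),\qquad\nu_q(\Gamma)=\big(2q+o(1)\big)\operatorname{cap}(0,y).$$
In particular, $|\sigma_f|\le CZ_{\rm c}\,r(0,y)\,\mu(\cdot\,|\mathcal P_y)$ on $\mathcal P_y$.

By Lemma 9, replacing $k_y$ with $M_y^*/b$ on $\mathcal P_y$ therefore costs $o(Z_{\rm c}r(0,y))$. The $\zeta$ allowed in $\mathcal K_y$ have $\nu_q$-probability tending to one. For each of them, the sum over $\eta_y$ is a Riemann sum of mesh $1/b$ for $\int_0^1s\varphi''(s)\,ds=1$. Thus
$$\sigma_f(k_y1_{\mathcal P_y})\sim Z_{\rm c}(1-q)q^R\,\frac{q\operatorname{cap}(0,y)}b\sim Z_{\rm c}\,r(0,y).$$
By the first inequality of Lemma 9, $\mathcal P_y$ contributes only $O(L^{-\infty})q^RZ_{\rm c}$ to $\sigma_f(k_j)$ for $j\notin\{0,y\}$. Altogether, for $j\ne0$,
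$$\sigma_f(k_j)=\Phi(\beta^--\beta^+)(k_j)+1_{\{j\in\Lambda\}}(1+o(1))Z_{\rm c}\,r(0,j)+O(L^{-\infty})q^RZ_{\rm c}.$$

By Proposition 8, the first term is $(\kappa+o(1))\Phi$ for $j=\emptyset$, and its absolute values over the other $j\neq0$ sum to $o(\Phi)$. Since $r(0,y)\ge cL^{-2}q^R$, the bounds on $\|\sigma_f\|$ and on the $c_j$ follow. If $\rho>\rho_{\rm dyn}$, then $\Phi/(q^RZ_{\rm c})$ is exponentially small, which gives the last claim. ∎

### The resolvent identity

Let $\tau$ be the hitting time of a set $\mathcal B$, and let $\psi:\mathcal B\to[0,1]$. Fix $s\ge0$, and let $\lambda>0$ be exponentially small in $L$. Put
$$F(\eta)=\mathbb E_\eta\big[e^{-s\lambda\tau}\psi(\eta(\tau))\big].$$
Then $\mathcal LF=s\lambda F$ off $\mathcal B$. We use three choices, each with a test function $f$ that vanishes on $\mathcal B$.

| $\tau$ | $\mathcal B$ | $\psi$ | $\lambda$ | $f$ |
|---|---|---|---|---|
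| $\tau_{\rm fl}$ | $X\setminus X^0$ | $1$ | $\kappa_{\rm f}L\Phi/Z_{\rm f}$ | $1_{X^0}$ |
| $\tau_{\rm cd}$ | $X^0$ | $1$ | $\kappa_{\rm c}\Phi/Z_{\rm c}$ | $1-1_{X^0}$ |
| $\tau_i$ | $\mathcal W\setminus\mathcal W_i$ | $\sum_{j\in U}1_{\mathcal W_j}$ | $\lambda_i$ | from Proposition 10 |

Call a well *free* if it is not contained in $\mathcal B$. The cell of a free well is disjoint from $\mathcal B$. So Lemma 5(b) and the definition of the wells give $F=\mu_j(F)+O(L^{-\infty})$ on each free well $\mathcal W_j$. The value $\bar F=\mu_j(F)$ is the same for all free wells: there is only one in the first and third rows, and translation invariance applies in the second.

Stop at $\tau\wedge\tau_{\mathcal W}$ and use Lemma 5(c). Uniformly on $X$,
$$F=\bar F+\Psi+O(L^{-\infty}),\qquad\Psi(\eta)=\mathbb E_\eta\big[\psi(\eta(\tau))-\bar F;\ \tau\le\tau_{\mathcal W}\big].$$
In each row, all but a negligible fraction of $w(f)$ lies on free wells, and $\|\sigma_f\|\le C\lambda w(f)$. This follows from (5), (18) and Proposition 10. So the identity $s\lambda\,w(fF)=\sigma_f(F)$ becomes
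$$s\bar F=\frac{\sigma_f(\Psi)}{\lambda w(f)}+O(L^{-\infty}).\tag{19}$$

### Conclusion

In the first two rows, $\Psi=(1-\bar F)\,\mathbb P_\cdot(\tau\le\tau_{\mathcal W})$. By (18) and Proposition 8,
$$\sigma_f(\Psi)=(1-\bar F)L\Phi(\kappa_{\rm f}+o(1))\quad\text{and}\quad\sigma_f(\Psi)=(1-\bar F)L\Phi(\kappa_{\rm c}+o(1)),$$
respectively. Also $w(f)\sim Z_{\rm f}$ and $w(f)\sim LZ_{\rm c}$, respectively. In both cases (19) gives $\bar F\to1/(1+s)$.

In the third row, $\Psi=\sum_{j\ne i}(1_U(j)-\bar F)k_j$. By (19) and Proposition 10,
$$\bar F=\frac{\sum_{j\in U}c_j}{s+\sum_{j\ne i}c_j}+O(L^{-\infty})=\frac1{1+s}\sum_{j\in U}\frac{r(i,j)}{\lambda_i}+o(1).\tag{20}$$

These estimates are uniform in $U$ and in the starting point within the free wells. The continuity theorem for Laplace transforms, applied along arbitrary sequences of both, gives the limit laws in Theorems 2 and 3(b). For Theorem 2, note that the initial laws give the free wells probability tending to one.

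Next we treat the means. In each row, Lemma 5(c) and the limit law give $\sup_{\eta\in X}\mathbb P_\eta(\lambda\tau>2)\le\frac12$ for large $L$. By the Markov property, $\lambda\tau$ has uniformly geometric tails. Hence $\lambda\mathbb E\tau\to1$.

Finally we prove Theorem 3(c). The ratio $\Phi/(q^RZ_{\rm c})$ is exponentially large if $\rho<\rho_{\rm dyn}$ and exponentially small if $\rho>\rho_{\rm dyn}$. In the first case $r(x,\emptyset)\sim\lambda_x$, and (b) applies. In the second, use the first equality of (20) with $s=0$ and $U=\{y\}$, together with the last claim of Proposition 10. The negligible error does not matter, because $r(x,y)/\lambda_x\ge cL^{-2}$. ∎
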